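\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\bar\sigma}
\newcommand{\one}{\mathbf 1}

\title{The critical temperature of the Ising model in a weak random field in dimensions $d\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the nearest-neighbour Ising model on $\Z^d$, $d\ge5$, in an i.i.d.\ centred Gaussian field of variance $\eps^2$. We prove that its critical inverse temperature satisfies
\[
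c\,\eps^2\le \beta_c(\eps)-\beta_c(0)\le C\eps^2
\]
for small $\eps$. The random field crossover exponent is therefore equal to the susceptibility exponent of the pure model, as predicted in the late 1970s. The upper bound comes from a Peierls argument at the scale of the correlation length, which rests on a reversed form of Lebowitz' inequality. The lower bound comes from a strict version of the Ding--Song--Sun inequality.
\end{abstract}

\section{Introduction}

The random field Ising model is the standard setting for studying the effect of quenched disorder on a phase transition. An introduction can be found in \cite{Bov}.

Let $\Lambda\subset\Z^d$ be finite. Given couplings $J_e\ge0$, a field $f\in\mathbb R^\Lambda$ and a boundary condition $\eta\in\{-1,0,1\}^{\Z^d}$, let $\av{\cdot}^\eta_{\Lambda,J,f}$ be the probability measure on $\{\pm1\}^\Lambda$ proportional to
\[
\exp\Big(\sum_{xy\subset\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda,\;y\notin\Lambda,\;x\sim y}J_{xy}\sigma_x\eta_y+\sum_{x\in\Lambda}f_x\sigma_x\Big),
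\]
where the first sum is over nearest-neighbour edges. We omit $\eta$ and $f$ when they vanish, and $\Lambda$ in the infinite-volume limit. The \emph{pure} model has $J\equiv\beta$ and $f=0$. Its spontaneous magnetisation $m^*(\beta)=\av{\sigma_0}^+_\beta$ is positive exactly when $\beta>\beta_c$.

Let now $h=(h_x)$ be i.i.d.\ centred Gaussian variables of variance $\eps^2$, with expectation $\E$. Define
\[
m^*(\beta,\eps):=\E\av{\sigma_0}^+_{\beta,h},\qquad \beta_c(\eps):=\inf\{\beta\geq 0: m^*(\beta,\eps)>0\}.
\]
The condition $m^*(\beta,\eps)>0$ is equivalent to almost sure non-uniqueness of the Gibbs measure.

Imry and Ma \cite{IM} predicted that a weak random field destroys long-range order when $d=2$, but not when $d\ge3$. The first statement is a theorem of Aizenman and Wehr \cite{AW}, made quantitative in \cite{AP,AHP,DX}. The second was proved by Imbrie \cite{Imb} at zero temperature and by Bricmont and Kupiainen \cite{BK} at low temperature. Ding and Zhuang \cite{DZ} later found a short proof.

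Our concern is the way in which the critical line $\eps\mapsto\beta_c(\eps)$ leaves the pure critical point. Let $\chi(\beta)\approx|\beta-\beta_c|^{-\gamma}$ be the pure susceptibility. The field acts on a region of the size of the correlation length through a random energy of variance $\eps^2\chi(\beta)$. Scaling theory places the critical line where this variance is of order one \cite{Aha,FA}, that is,
\begin{equation}\label{eq:pred}
\beta_c(\eps)-\beta_c\approx\eps^{2/\phi}\qquad\text{with}\qquad\phi=\gamma .
\end{equation}
The number $\phi$ is the \emph{random field crossover exponent}. For $d\ge5$, Aizenman \cite{Aiz} showed that $\gamma=1$. We prove \eqref{eq:pred} in these dimensions, up to multiplicative constants.

\medskip\noindent\textbf{Notations.} Distances are measured in the sup norm $|\cdot|$. We set $\Lambda_n=[-n,n]^d\cap\Z^d$ and $\Lambda_n(x)=x+\Lambda_n$, and we read $|0|^{2-d}$ as $1$. The average of $\sigma$ over a finite set $Q$ is $\bs_Q$. Constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $d$ unless stated otherwise.

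\subsection{The weak disorder regime}

Two results constrain the critical line when $d\ge3$. Ding, Song and Sun \cite{DSS} proved that the influence of boundary conditions is largest in zero field, so that $\beta_c(\eps)\ge\beta_c$. Ding, Liu and Xia \cite{DLX} proved that for each fixed $\beta>\beta_c$, long-range order survives if $\eps$ is small enough. (See \cite{JL} for an analogous result on the antiferromagnet in a uniform field.) Together, these give
\[
0\le\beta_c(\eps)-\beta_c=o(1).
\]
We are not aware of a published improvement of either side. The proof in \cite{DLX} uses the coarse-graining of the supercritical FK model, at a scale that is not quantified in terms of $\beta-\beta_c$.

\subsection{Statement of the results}

Our main result is that order persists until the variance of the field is of order $\beta-\beta_c$.

\begin{Thm}\label{thm:order}
Let $d\ge5$. There exist $C,\delta_0>0$ such that, whenever $\eps>0$ and $C\eps^2\le\beta-\beta_c\le\delta_0$,
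\[
\tfrac12m^*(\beta)\le m^*(\beta,\eps)\le m^*(\beta).
\]
\end{Thm}

In the other direction, the field reduces the influence of the boundary at least as much as a decrease of $\beta$ by $c\eps^2$.

\begin{Thm}\label{thm:decay}
Let $d\ge3$. There exist $c,C>0$ such that, for $\beta\in[\beta_c/2,2\beta_c]$, $\eps\in(0,1]$ and $n\ge5$,
\[
\E\av{\sigma_0}^+_{\Lambda_n,\beta,h}\le C\av{\sigma_0}^+_{\Lambda_{n-4},\beta-c\eps^2}.
\]
\end{Thm}

\begin{Coro}\label{cor}
Let $d\ge5$. There exist $c,C,\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$,
\[
c\,\eps^2\le\beta_c(\eps)-\beta_c\le C\eps^2 .
\]
\end{Coro}
\begin{proof}
Theorem \ref{thm:order} gives the upper bound. If $\beta_c/2\le\beta<\beta_c+c\eps^2$, the right-hand side in Theorem \ref{thm:decay} decays exponentially in $n$ \cite{ABF}. Smaller $\beta$ are covered by \cite{DSS}.
\end{proof}

\begin{Rem}
We do not prove that the transition is unique inside the window $c\eps^2\le\beta-\beta_c\le C\eps^2$, nor that $\eps^{-2}(\beta_c(\eps)-\beta_c)$ converges. We do not settle \eqref{eq:pred} for $d=3,4$, where Theorem \ref{thm:decay} is not expected to be sharp.
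\end{Rem}

\subsection{Strategy of proof}

Set $\delta=\beta-\beta_c$ and $\xi\asymp\delta^{-1/2}$. In Landau's theory, removing the order from a cube of side $\xi$ costs a free energy of order $g=\delta^2\xi^d$, which diverges as $\delta\to0$ when $d\ge5$. Since $\sigma_x^2=1$, the leading effect of the random field on the free energy is a constant. The next term is $\eps^2\av{\sigma_x}^2\approx\eps^2\delta$ per site. When $\eps^2\ll\delta$, the field can therefore be switched off near a contour at a cost much smaller than $g$ per cube. The field enclosed by the contour is then flipped as in \cite{DZ}.

What remains is a Peierls bound for the pure model, at rate $g$ and uniformly in the boundary condition around the contour. We follow the scheme used for Kac potentials \cite{Pre}. No mean-field functional is available for the nearest-neighbour model, and two estimates take its place.

The first says that a weak positive field screens arbitrary boundary conditions. We prove it by lowering the couplings of a layer to a subcritical value, at a cost which the field makes small. This adapts to boundary conditions of both signs the interpolation method of Aizenman and Fern\'andez \cite{AF}, in the forms developed in \cite{EGPS} and by Panis \cite{Pan}. We apply it to the surface tension used by Aizenman and Peled \cite{AP}.

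The second says that the magnetisation of a cube of side $\xi$ is close to $\pm m^*(\beta)$, except with probability $e^{-cg}$. Lebowitz \cite{Leb77} proved that a Gibbs state with the same energy as the plus state has the same even correlations. We use random currents to prove a version of this statement that remains effective as $\delta\to0$.

For Theorem \ref{thm:decay}, we keep track of the slack in the induction of \cite{DSS}. A local argument in the spirit of Aizenman and Grimmett \cite{AGri} converts it into a decrease of the couplings.

\medskip\noindent\textbf{Organisation of the paper.} Section \ref{sec:prel} collects known inputs. Screening is proved in Section \ref{sec:screen}, the reversed Lebowitz inequality in Section \ref{sec:rev}, and the concentration of the magnetisation in Section \ref{sec:conc}. Sections \ref{sec:order} and \ref{sec:decay} prove Theorems \ref{thm:order} and \ref{thm:decay}.

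\section{Preliminaries}\label{sec:prel}

Until Section \ref{sec:decay} we assume $d\ge5$. For a constant field $H\ge0$, let $M(\beta,H)=\av{\sigma_0}^+_{\beta,H}$ and $e(\beta,H)=\av{\sigma_0\sigma_{\mathbf e_1}}^+_{\beta,H}$, and put $e(\beta)=e(\beta,0)$.

\subsection{Correlation inequalities}

We use the Griffiths, FKG and GHS inequalities freely, see \cite{FV,GHS}. For non-negative fields, GHS implies that $\av{\sigma_x}$ is subadditive in the field and concave in $H$, that $\av{\sigma_x;\sigma_y}$ decreases with the field, and that
\begin{equation}\label{eq:GHS}
\av{\sigma_z;\sigma_x\sigma_y}\le\av{\sigma_x}\av{\sigma_z;\sigma_y}+\av{\sigma_y}\av{\sigma_z;\sigma_x}.
\end{equation}

\begin{Prop}[\cite{DSS}]\label{prop:DSS}
On any finite graph, for every real field $f$ and every field $k\ge0$,
\[
\av{\sigma_x}_{f+k}-\av{\sigma_x}_{f-k}\le2\av{\sigma_x}_k,\qquad 0\le\av{\sigma_x;\sigma_y}_f\le\av{\sigma_x\sigma_y}_0 .
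\]
\end{Prop}

Let $f,f'$ be two fields with $|f'|\le f$, where boundary conditions are counted as part of the field. Sample $\sigma,\sigma'$ independently with these fields, and set $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$. Lebowitz' inequality \cite{Leb74} states that
\begin{equation}\label{eq:Leb}
0\le\av{s_At_B}\le\av{s_A}\av{t_B}
\end{equation}
for all monomials $s_A,t_B$. Indeed, given the set $\{t\ne0\}$, the variables $s$ and $t$ are independent ferromagnets in non-negative fields. By Griffiths' inequalities, this set satisfies the FKG lattice condition, and the two conditional means are monotone in it in opposite directions. The same description shows that $t_x$ has non-negative conditional mean given $s$. Write
\[
D_x:=\av{\sigma_x}_f-\av{\sigma_x}_{f'}=2\av{t_x},\qquad \Delta(x,y):=\av{\sigma_x\sigma_y}_f-\av{\sigma_x\sigma_y}_{f'}=2\av{s_xt_y+t_xs_y}.
\]

\begin{Prop}\label{prop:Leb} The following hold.
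\begin{enumerate}
\item[(i)] $0\le\Delta(x,y)\le\av{\sigma_x}_fD_y+\av{\sigma_y}_fD_x$.
\item[(ii)] $D_x$ does not increase when the same non-negative field is added to $f$ and $f'$.
\item[(iii)] $\av{\sigma_x\sigma_y;\sigma_u\sigma_v}_f$ is at most the sum of $\av{\sigma_x\sigma_u}_f\av{\sigma_y;\sigma_v}_f$ and of the three terms obtained from it by the exchanges $x\leftrightarrow y$ and $u\leftrightarrow v$.
\end{enumerate}
\end{Prop}
\begin{proof}
Item (i) is immediate from \eqref{eq:Leb}. The derivative in (ii) with respect to the field at $y$ is $4\av{t_x;s_y}\le0$. For (iii), take $f'=f$. The covariance equals $2\av{(s_xt_y+t_xs_y)(s_ut_v+t_us_v)}$, and $2\av{t_yt_v}=\av{\sigma_y;\sigma_v}_f$.
\end{proof}

\subsection{Two-point function estimates}

Let $\mathsf G$ be the Green function of the lattice Laplacian. On an even torus with a constant field, Gaussian domination \cite{FSS} gives $\av{e^{\varphi\cdot\sigma}}\le e^{\varphi\cdot\mathsf G\varphi/2\beta}$ for every $\varphi$ of zero sum. Passing to infinite volume and using ergodicity, we get for $H\ge0$ and finitely supported $\varphi$,
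\begin{equation}\label{eq:GD}
\av{e^{\varphi\cdot(\sigma-M(\beta,H))}}^+_{\beta,H}\le e^{\varphi\cdot\mathsf G\varphi/2\beta}.
\end{equation}
For $\beta\ge\beta_c$ and a cube $Q$ of side $r$, the variable $\bs_Q$ is thus sub-Gaussian with variance $\lesssim r^{2-d}$. The Messager--Miracle-Sol\'e \cite{MMS} and GHS inequalities then give the infrared bound
\begin{equation}\label{eq:IRB}
\av{\sigma_x;\sigma_y}^+_{\Lambda,\beta,H}\le\av{\sigma_x;\sigma_y}^+_{\beta}\lesssim|x-y|^{2-d}.
\end{equation}

\begin{Thm}[{\cite[Section 1]{DCP}}]\label{thm:DCP}
Let $\beta'<\beta_c$ and $L=(\beta_c-\beta')^{-1/2}$. Then $\av{\sigma_0\sigma_x}_{\beta'}\lesssim|x|^{2-d}e^{-c|x|/L}$ for all $x$, and $\av{\sigma_0\sigma_x}_{\beta'}\gtrsim|x|^{2-d}$ for $|x|\le cL$. Moreover, some set $S\ni0$ of diameter at most $CL$ satisfies $\beta'\sum_{x\in S,\,y\notin S,\,x\sim y}\av{\sigma_0\sigma_x}_{S,\beta'}\le\frac12$.
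\end{Thm}

Suppose that $\Lambda\supset\Lambda_n$ and that $J\le\beta'$ inside $\Lambda_n$. Iterating the Simon--Lieb inequality (see \cite{DCT}) with translates of $S$ gives
\begin{equation}\label{eq:SL}
\av{\sigma_0}^+_{\Lambda,J}\le2e^{-cn\sqrt{\beta_c-\beta'}}\max_{x\in\Lambda_n}\av{\sigma_x}^+_{\Lambda,J}.
\end{equation}

\subsection{Behaviour of the magnetisation and of the energy}

For $\beta_c\le\beta\le2\beta_c$, the results of \cite{ABF,AF} give
\begin{equation}\label{eq:AF}
m^*(\beta)\asymp(\beta-\beta_c)^{1/2},\qquad M(\beta,H)\lesssim(\beta-\beta_c)^{1/2}+H^{1/3}.
\end{equation}
The second bound combines $M(\beta_c,H)\lesssim H^{1/3}$ with the extrapolation inequality $M(\beta,H)\le M(\beta_c,H+2d(\beta-\beta_c)M(\beta,H))$. The next lemma is proved at $\beta_c$ in \cite{EGPS}. We repeat the argument of that paper to cover the near-critical case.

\begin{Lem}\label{lem:arm}
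For $\beta\le2\beta_c$, $\beta'<\beta_c$, $H\ge0$ and $n\ge1$,
\[
\av{\sigma_0}^+_{\Lambda_n,\beta,H}\lesssim n^{-1}+(\beta-\beta_c)_+^{1/2}+H^{1/3},\qquad \av{\sigma_0}^+_{\Lambda_n,\beta'}\lesssim n^{-1}e^{-cn\sqrt{\beta_c-\beta'}}.
\]
\end{Lem}
\begin{proof}
Let $\beta\ge\beta_c$ and $a_n=\av{\sigma_0}^+_{\Lambda_n,\beta}$. By monotonicity, subadditivity, \eqref{eq:SL} and \eqref{eq:AF}, it is enough to show that $a_n\le A/n$ for dyadic $n\le(\beta-\beta_c)^{-1/2}$. This is trivial for $n\le A$. Assume it for some $n\geq A/2$.

Work in $\Lambda_{2n}$. Lower the couplings inside $\Lambda_n$ linearly from $\beta$ to $\beta_c-Kn^{-2}$, and at the same time raise the field on $\Lambda_n$ linearly from $0$ to $H=4d(K+1)An^{-3}$. If $A$ is large in terms of $K$, then $M(\beta,H)\le A/4n$. Hence $\av{\sigma_x}\le2A/n$ on $\Lambda_n$ along the way, and \eqref{eq:GHS} shows that $\av{\sigma_0}$ does not decrease. For large $K$, subadditivity and \eqref{eq:SL} bound its final value by $M(\beta,H)+a_n/4\le A/2n$.
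\end{proof}

From now until the end of Section \ref{sec:order}, $\beta>\beta_c$ and
\[
\delta:=\beta-\beta_c,\qquad\xi:=\lfloor c_0\delta^{-1/2}\rfloor,\qquad m:=m^*(\beta)\asymp\sqrt\delta,\qquad g:=\delta^2\xi^d,
\]
with $c_0$ given by the next lemma. We always take $\delta$ small in terms of the parameters fixed before it. In particular, $g$ is as large as we wish.

\begin{Lem}\label{lem:free}
If $c_0$ is small enough, then $G(x,y)=\av{\sigma_x\sigma_y}_{\Lambda_{2\xi},\beta_c+2\delta}$ satisfies $\sum_yG(x,y)\lesssim\xi^2$ and $\sum_yG(x,y)^2\lesssim1$ for all $x$. Moreover, $e(\beta_c+2\delta)-e(\beta_c)\lesssim\delta$.
\end{Lem}
\begin{proof}
Let the inverse temperature run from $\beta_c$ to $\beta_c+2\delta$. Both bounds on $G$ hold initially by \eqref{eq:IRB}. Proposition \ref{prop:Leb}(iii) gives $G'(x,y)\le2\sum_{u\sim v}G(x,u)G(v,y)$. The largest row sum $\chi$ thus obeys $\chi'\le4d\chi^2$, and it at most doubles if $c_0$ is small. The logarithmic derivative of $\|G(x,\cdot)\|_2$ is at most $4d\chi\lesssim1/\delta$, so this norm stays bounded. It follows that $G'(x,y)\lesssim1$, and so $G(0,\mathbf e_1)\le e(\beta_c)+C\delta$. By Proposition \ref{prop:Leb}(i) and Lemma \ref{lem:arm}, passing from free to plus boundary conditions on $\Lambda_{2\xi}$ adds at most $C\delta$.
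\end{proof}

\section{Screening of boundary conditions}\label{sec:screen}

Let $X\subset\Z^d$ be a union of $n$ cubes of side $\ell$. For integers $0\le a<b\le\ell$, consider the \emph{layer} $U(a,b)=\{x:a<\mathrm{dist}(x,X)\le b\}$. It has \emph{width} $b-a$ and volume $\lesssim n\ell^{d-1}(b-a)$. Let $Z^{\omega,\eta}$ be its partition function, with boundary spins $\omega$ at distance $a$ from $X$ and $\eta$ at distance $b+1$. As in \cite{AP}, set
\[
T(a,b):=\log\frac{Z^{++}Z^{--}}{Z^{+-}Z^{-+}} .
\]

\begin{Lem}\label{lem:T}
For all non-negative couplings and all fields:
\begin{enumerate}
\item[(i)] $Z^{\omega,\eta}=Z_1(\omega)Z_2(\eta)e^{\vartheta(\omega,\eta)}$ for some functions with $0\le\vartheta\le T(a,b)$.
\item[(ii)] $T(a,b)\le T(a',b')$ if $a\le a'<b'\le b$.
\item[(iii)] If $a<a'<b'<b$, changing the fields and couplings inside $U(a',b')$ changes $\log(Z^{++}/Z^{--})$ by at most $T(a,a')+T(b',b)$.
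\end{enumerate}
\end{Lem}
\begin{proof}
By FKG, $\vartheta=\log(Z^{\omega,\eta}Z^{--}/Z^{\omega,-}Z^{-,\eta})$ increases in both arguments. This gives (i). Let $a<k\le b$. Conditioning on the spins at distance $k+1$ writes $Z^{+,\eta}/Z^{-,\eta}$ as an average of the corresponding ratios for $U(a,k)$. Its logarithm thus lies in an interval of length $T(a,k)$ that is determined by the parameters of $U(a,k)$. The same holds with the two sides exchanged, and (ii) follows. For (iii), write $Z^{++}/Z^{--}=(Z^{++}/Z^{-+})(Z^{-+}/Z^{--})$.
\end{proof}

By (i), two boundary conditions beyond distance $b$ induce laws on the spins within distance $a$ whose ratio is at most $e^{2T(a,b)}$. We call this the \emph{ratio bound}.

\begin{Prop}[Screening]\label{prop:screen}
There exists $K_0$ such that the following holds. Suppose that $U(a,b)$ has width at least $K_0\xi$, couplings $\beta$, and a constant field $H\in[0,\delta^{3/2}]$. Then
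\[
T(a,b)\lesssim\mathcal A\,\Big(1+\frac{H(b-a)}{\delta^{3/2}\xi}\Big)^{-2d},\qquad\text{where }\mathcal A:=\delta^{3/2}n\ell^{d-1}.
\]
\end{Prop}
\begin{proof}
All fields in this proof are non-negative. For a sublayer $W$, let $D_W=\sum_{x\in W}(\av{\sigma_x}^{++}-\av{\sigma_x}^{--})$. Suppose that the couplings inside $W$ have a common value $J$. The derivative $\partial_JT$ is a sum over edges of $\av{\sigma_x\sigma_y}^{++}+\av{\sigma_x\sigma_y}^{--}-\av{\sigma_x\sigma_y}^{+-}-\av{\sigma_x\sigma_y}^{-+}$. Bounding the second term by the first and using Proposition \ref{prop:Leb}(i), we obtain
\begin{equation}\label{eq:dT}
\partial_JT\le4d\,D_W\max_{x\in W}\av{\sigma_x}^{++}.
\end{equation}

\emph{Step 1: subcritical layers.} Fix a constant $h_1\ge1$ and let $w\sqrt\delta$ be large. Put $w_j=4^{-j}w$ and $\delta_j=64^j\delta$. Let $\tau_j$ be the supremum of $T$ over layers of width at least $w_j$, with couplings $(\beta_c-\delta_j)_+$ and constant field at most $h_1\delta^{3/2}$. If $\delta_j\ge\beta_c$, then $\tau_j=0$. Otherwise $w_j\ge16$.

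In the latter case, take a layer of width $\lceil w_j\rceil$ and remove a margin $\lceil w_j/4\rceil$ on each side to obtain $W$. Lower the couplings inside $W$ to $(\beta_c-\delta_{j+1})_+$. After this, $T\le\tau_{j+1}$ by Lemma \ref{lem:T}(ii). Lemma \ref{lem:arm} and Proposition \ref{prop:Leb}(ii) give $\av{\sigma_x}^{++}\le C(h_1)\sqrt{\delta_j}$ on $W$ and $D_W\lesssim n\ell^{d-1}e^{-cw_j\sqrt{\delta_j}}$. By \eqref{eq:dT},
\[
\tau_j\le\tau_{j+1}+C(h_1)\,n\ell^{d-1}\delta_j^{3/2}\exp(-c2^jw\sqrt\delta).
\]
Summing over $j$,
\begin{equation}\label{eq:sub}
\tau_0\le C(h_1)\,\mathcal A\,e^{-cw\sqrt\delta}.
\end{equation}
One more step of the same kind, from $\beta$ to $\beta_c-\delta$ in a layer of width $K_0\xi$, costs at most $C\delta\cdot\delta\cdot n\ell^{d-1}\xi\lesssim\mathcal A$. Hence $T(a,b)\lesssim\mathcal A$ under the assumptions of the proposition.

\emph{Step 2: contraction.} Let $H>0$, and let $K\geq K_0$ and $N$ be integers. Put $w=K\xi$ and $H_1=h_1\delta^{3/2}$. Let $T_j$ be the supremum of $T$ over sublayers of $U(a,b)$ of width $r_j=(2^{j+1}-1)Nw$. A layer of width $r_{j+1}$ consists of two layers of width $r_j$ and a middle layer $V$ of width $Nw$.

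For a sublayer $W\subset V$, the quantity $D_W$ is the derivative of $\log(Z^{++}/Z^{--})$ with respect to the field $H'$ on $W$. It decreases in $H'\ge0$ by Proposition \ref{prop:Leb}(ii). Lemma \ref{lem:T}(iii) therefore gives
\begin{equation}\label{eq:sumrule}
D_W\le2T_j/H',
\end{equation}
whatever the couplings inside $W$. Applying this to $V$, we find $W\subset V$ of width $w$ with $D_W\le2T_j/(NH)$.

First raise the field on $W$ from $H$ to $H_1$. By FKG, $\partial_{H'}T\ge-D_W$, so $T$ decreases by at most $2T_jH_1/(NH)$. Next, lower the couplings inside $W$ to $\beta_c-\delta$. By \eqref{eq:dT}, \eqref{eq:sumrule} and Lemma \ref{lem:arm}, $T$ decreases by at most $C\delta H_1^{1/3}T_j/H_1$. What remains is bounded by \eqref{eq:sub}. Thus
\[
T_{j+1}\le\Big(\frac{2H_1}{NH}+Ch_1^{-2/3}\Big)T_j+C(h_1)\,\mathcal A\,e^{-cK}.
\]
Choose $h_1$, and then $N\asymp\delta^{3/2}/H$, so that the bracket is at most $2^{-4d}$. Since $T_0\lesssim\mathcal A$, we get $T_j\lesssim\mathcal A(2^{-4dj}+e^{-cK})$. If $H(b-a)/(\delta^{3/2}\xi)$ is large, take $K=2^j$ with $4^j$ comparable to this ratio and $r_j\le b-a$. Otherwise, Step 1 suffices.
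\end{proof}

\section{A reversed Lebowitz inequality}\label{sec:rev}

\subsection{The inequality}

For a parameter $\rho\in(0,1)$, let $r=\lceil(\rho\delta)^{-1/(d-2)}\rceil$ and $Q(x)=x+[0,r)^d$. Then $r^{2-d}\asymp\rho\delta$, and $\xi/r$ grows like a power of $1/\delta$. The next result bounds $\Delta$ at distance $r$ in terms of $\Delta$ at distance one.

\begin{Prop}\label{prop:rev}
Let $\Lambda\supset\Lambda_{3\xi}(x_0)$ be finite, with constant couplings in $[\beta_c,\beta]$. Let $f$ be the sum of the plus boundary field and a constant $H\in[0,\delta^{3/2}]$, and let $|f'|\le f$. Then, for $Q=Q(x_0)$,
\[
\av{\bs_Q^2}_f-\av{\bs_Q^2}_{f'}\lesssim\frac{\delta^{1/4}}{\rho}\sum_zk(z-x_0)\sum_{z'\sim z}\sqrt{D_z\,\Delta(z,z')},
\]
where $k$ is a probability distribution on $\Lambda_{2\xi}$ that depends only on $\rho$ and $\delta$.
\end{Prop}

\begin{proof}
\emph{Step 1: random currents.} Add two vertices $a,b$ to $\Lambda$, joined to each $x$ by couplings $(f_x+f'_x)/2$ and $(f_x-f'_x)/2$ respectively. Call the resulting graph $\mathbb G$. The two models correspond to $(\sigma_a,\sigma_b)=(+,+)$ and $(+,-)$.

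Let $Z^A$ be the total weight of currents on $\mathbb G$ with source set $A$, see \cite{Aiz}. Let $W^A[F]$ be the weighted sum of $F(\mathbf n_1+\mathbf n_2)$ over pairs of currents with sources $A$ and $\emptyset$. Then
\[
\av{\sigma_y}=\frac{Z^{ya}\pm Z^{yb}}{Z^\emptyset\pm Z^{ab}},\qquad\av{\sigma_x\sigma_y}=\frac{Z^{xy}\pm Z^{xyab}}{Z^\emptyset\pm Z^{ab}},
\]
with sign $+$ for $f$ and $-$ for $f'$. With $\mathcal N=(Z^\emptyset)^2-(Z^{ab})^2$, the switching lemma gives
\[
D_y=2W^{yb}[a\nleftrightarrow b]/\mathcal N,\qquad\Delta(x,y)=2W^{xyab}[a\nleftrightarrow b]/\mathcal N .
\]
Let $\mathcal C$ be the cluster of $b$. Put $u_x=\av{\sigma_x\sigma_a}_{\mathbb G\setminus\mathcal C}$, with $u_x=0$ if $x\in\mathcal C$, and define $\nu_y[F]=W^{yb}[\one_{a\notin\mathcal C}F]/\mathcal N$. Note that $y\in\mathcal C$ under $\nu_y$. Conditioning on $\mathcal C$ yields
\begin{equation}\label{eq:nu}
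D_y=2\nu_y[1],\qquad\Delta(x,y)=2\nu_y[u_x]+2\nu_x[u_y].
\end{equation}

Fix $y\in Q$. By Griffiths' inequality, correlations on subgraphs of $\mathbb G$ are bounded by those of $\av\cdot_f$. For $v,v'\in\Lambda_\xi(y)$, Lemma \ref{lem:arm} and \eqref{eq:IRB} give
\begin{equation}\label{eq:apr}
u_v\lesssim\sqrt\delta,\qquad\av{\sigma_v\sigma_{v'}}_f\lesssim|v-v'|^{2-d}+\delta,\qquad\sum_{x\in Q}\av{\sigma_v\sigma_x}_f\lesssim r^2+\delta r^d\lesssim r^2/\rho .
\end{equation}
As in \cite{AG}, the source can be moved from $y$ to any $z$:
\begin{equation}\label{eq:move}
\nu_y[\one_{z\in\mathcal C}]\le\av{\sigma_y\sigma_z}_f\,\nu_z[1],\qquad\nu_y[\one_{z\in\mathcal C}\,u_{z'}]\le\av{\sigma_y\sigma_z}_f\,\nu_z[u_{z'}].
\end{equation}
To see this, represent $u_{z'}$ by the additional sources $z',a$, and condition on the cluster of $a$. On its complement $S$, the switching lemma gives $W_S^{yb}[z\leftrightarrow b]=\av{\sigma_y\sigma_z}_SW^{zb}_S[1]$.

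\emph{Step 2: a second moment bound.} Fix $\mathcal C$, and let $G$ be the two-point function of $\mathbb G\setminus\mathcal C$. We claim that for $v\in\Lambda_\xi(y)\setminus\mathcal C$,
\begin{equation}\label{eq:second}
\sum_{x\in Q}G(v,x)u_x\lesssim\rho^{-1}r^2\delta^{1/4}\sqrt{u_v}.
\end{equation}
The argument is that of \cite{HHS}. Both sides vanish if $u_v=0$. Otherwise, sample two currents on $\mathbb G\setminus\mathcal C$ with sources $\{v,a\}$ and $\emptyset$, and let $N$ count the points of $Q$ connected to $v$. By switching, the left side of \eqref{eq:second} is $u_v\mathbf E[N]$. Proposition A.3 of \cite{ADC}, whose proof applies to any finite graph, states that
\[
u_v\mathbf P[x,x'\leftrightarrow v]\le G(v,x)G(x,x')u_{x'}+G(v,x')G(x',x)u_x .
\]
With \eqref{eq:apr}, this gives $u_v\mathbf E[N^2]\lesssim(r^2/\rho)^2\sqrt\delta$. The claim follows from $\mathbf E[N]^2\le\mathbf E[N^2]$.

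\emph{Step 3: reaching the boundary of $\mathcal C$.} Let $G_0$ be the two-point function on $\Z^d$ at $\beta_c-c_1r^{-2}$. By Theorem \ref{thm:DCP}, if $c_1$ is small then $G_0(x,y)\gtrsim r^{2-d}$ for $x\in Q$, and $G_0(z,y)\lesssim|z-y|^{2-d}e^{-c|z-y|/r}$ for all $z$.

For $x\in Q\setminus\mathcal C$, apply the Simon--Lieb inequality to $G_0(x,y)$ with the set $\Lambda_\xi(y)\setminus\mathcal C$, which contains $x$ and not $y$. The edges leaving $\Lambda_\xi(y)$ contribute at most $C\xi^{d-1}e^{-c\xi/r}=o(r^{2-d})$. By Griffiths' inequality,
\[
r^{2-d}\lesssim\sum_{z\sim z'}\one_{z\in\mathcal C,\,z'\notin\mathcal C}\,G(x,z')G_0(z,y),
\]
where $z,z'$ range over $\Lambda_\xi(y)$. Multiply by $u_x$, sum over $x\in Q$ and use \eqref{eq:second}:
\[
r^{-d}\sum_{x\in Q}u_x\lesssim\frac{\delta^{1/4}}\rho\sum_{z\sim z'}G_0(z,y)\one_{z\in\mathcal C}\sqrt{u_{z'}}.
\]
Now integrate against $\nu_y$. The Cauchy--Schwarz inequality, \eqref{eq:move} and \eqref{eq:nu} give
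\[
\nu_y[\one_{z\in\mathcal C}\sqrt{u_{z'}}]\le\av{\sigma_y\sigma_z}_f\sqrt{D_z\Delta(z,z')}.
\]
Since $d\ge5$, we have $\sum_zG_0(z,y)(|z-y|^{2-d}+\delta)\lesssim1+\delta r^2\lesssim1$. Averaging over $y\in Q$ and using \eqref{eq:nu} completes the proof.
\end{proof}

\subsection{Continuity of the energy}

As a first application, we rule out a jump of the energy on the scale $\delta$.

\begin{Lem}\label{lem:cont}
For every small $\alpha>0$, there exists $\kappa\in(0,1)$ such that $e(\beta+\kappa\delta)-e(\beta-\kappa\delta)\lesssim\sqrt\alpha\,\delta$ for all small $\delta$.
\end{Lem}
\begin{proof}
Let $j_0=\lceil C/\alpha\rceil$. By Lemma \ref{lem:free} and the pigeonhole principle, there is $\lambda=2^{-j}\delta$ with $j_0\le j\le2j_0$ such that $\beta_1=\beta-2\lambda$ satisfies $e(\beta_1+\lambda)-e(\beta_1)\le\alpha\delta$. Put $H=\alpha^{1/3}\lambda\sqrt\delta$, and define $y,E\ge0$ by
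\[
M(\beta_1,H)-m^*(\beta_1)=y\sqrt\delta,\qquad e(\beta_1,H)-e(\beta_1)=E\delta .
\]
The vector $(d\,e,M)$ is a subgradient of the pressure, which is convex in $(\beta,H)$. Its monotonicity between $(\beta_1,H)$ and $(\beta_1+\lambda,0)$ gives $d\lambda\,(e(\beta_1,H)-e(\beta_1+\lambda))\le Hy\sqrt\delta$. Hence $E\le\alpha+\alpha^{1/3}y$.

Apply Proposition \ref{prop:rev} with $\rho=\alpha^{1/12}$ to the plus measures at $(\beta_1,H)$ and $(\beta_1,0)$, and let $\Lambda\nearrow\Z^d$. In the variables $s,t$, this gives $\av{\bar s_Q\bar t_Q}\lesssim\rho^{-1}\delta\sqrt{yE}$. On the other hand, $\bar t_Q$ has non-negative conditional mean given $s$. With $m_1=m^*(\beta_1)\asymp\sqrt\delta$, the bound \eqref{eq:GD} implies
\[
\av{\bar s_Q\bar t_Q}\ge\tfrac{m_1}2\av{\bar t_Q}-\av{|\bar t_Q|(\tfrac{m_1}2-\bar s_Q)_+}\ge c\delta y-C\delta e^{-c/\rho}.
\]
Thus $y\lesssim e^{-c/\rho}+\alpha^{5/12}\sqrt y+\alpha^{1/12}y$, and so $y\lesssim\alpha^{5/6}$. By concavity in $H$, and then by Proposition \ref{prop:Leb}(i), every $H'\asymp\lambda\sqrt\delta$ satisfies
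\begin{equation}\label{eq:Hprime}
M(\beta_1,H')-m^*(\beta_1)\lesssim\sqrt{\alpha\delta},\qquad e(\beta_1,H')-e(\beta_1)\lesssim\sqrt\alpha\,\delta .
\end{equation}

Let $\bar m=M(\beta_c+2\delta,\delta^{3/2})\asymp\sqrt\delta$. Follow the path $(\beta+\lambda-u,\;\lambda\sqrt\delta+4d\bar mu)$ for $0\le u\le3\lambda$. The field is positive along it, so $M$ and $e$ are smooth, and $M\le\bar m$. Let $\chi=\partial_HM$. By \eqref{eq:GHS}, $\partial_\beta M\le2d\bar m\chi$, so that $\mathrm dM/\mathrm du\ge2d\bar m\chi$. By Proposition \ref{prop:Leb}(iii) and \eqref{eq:IRB},
\[
-\frac{\mathrm de}{\mathrm du}\le\partial_\beta e\lesssim1+\bar m^2\chi\lesssim1+\bar m\frac{\mathrm dM}{\mathrm du}.
\]
Integrating and using \eqref{eq:Hprime} gives $e(\beta+\lambda)-e(\beta_1)\lesssim\lambda+\sqrt\alpha\,\delta\lesssim\sqrt\alpha\,\delta$. Take $\kappa=4^{-j_0}$.
\end{proof}

\section{Concentration of the magnetisation at scale $\xi$}\label{sec:conc}

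Write $\mu=\av\cdot^+_\beta$. A \emph{cell} is a cube $b=\xi z+[0,\xi)^d$ with $z\in\Z^d$. Set $\psi_b=\big||\bs_b|/m-1\big|$.

\begin{Prop}\label{prop:conc}
For every $\zeta>0$ there exists $\lambda(\zeta)>0$ such that, for small $\delta$, every $\lambda\in[0,\lambda(\zeta)]$ and every finite set $\mathcal B$ of cells,
\[
\mu\Big[\exp\Big(\lambda g\sum_{b\in\mathcal B}\psi_b\Big)\Big]\le\exp(\zeta\lambda g|\mathcal B|).
\]
\end{Prop}

We begin with an estimate in mean, which holds for all boundary conditions.

\begin{Lem}\label{lem:typ}
For every small $\rho$ there exists an integer $K$ such that, for small $\delta$, $L=K\xi$ and every $\eta$,
\[
\frac1{|\Lambda_{L/2}|}\sum_{x\in\Lambda_{L/2}}\av{(|\bs_{Q(x)}|-m)^2}^\eta_{\Lambda_{2L},\beta}\lesssim\sqrt\rho\,\delta .
\]
\end{Lem}
\begin{proof}
Take $\kappa$ from Lemma \ref{lem:cont} with $\alpha=\rho^8$. Let $\mathcal E$ be the sum of $\sigma_z\sigma_{z'}$ over the $N$ edges of $\Lambda_L$. Jensen's inequality, the ratio bound with Proposition \ref{prop:screen}, and Griffiths' inequality give
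\[
\pm\kappa\delta\av{\mathcal E}^\eta\le C\delta^{3/2}L^{d-1}+\log\mu[e^{\pm\kappa\delta\mathcal E}]\le C\delta^{3/2}L^{d-1}\pm\kappa\delta N\,e(\beta\pm\kappa\delta).
\]
For the boundary conditions $+$ and $\eta$, the average of $\Delta(z,z')$ over these edges is therefore $\lesssim\delta(\rho^4+1/(\kappa K))$. This is $\lesssim\rho^4\delta$ if $K$ is large.

Write $\bs=\bs_{Q(x)}$, and let $[\,\cdot\,]^\eta$ denote $\av\cdot^\eta$ averaged over $x\in\Lambda_{L/2}$. Since $D_z\lesssim\sqrt\delta$ on $\Lambda_L$, Proposition \ref{prop:rev} gives
\begin{equation}\label{eq:sq}
[\bs^2]^+-[\bs^2]^\eta\lesssim\rho\delta .
\end{equation}
Sampling $\eta$ from $\mu$ and using \eqref{eq:IRB}, we get $[\bs^2]^+\le m^2+C\rho\delta$. As $[\bs]^+\ge m$, it follows that $[(\bs-m)^2]^+\lesssim\rho\delta$. By FKG and symmetry, $v=(|\bs|-m)_+$ then satisfies $[v^2]^\eta\lesssim\rho\delta$ for every $\eta$. Finally,
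\[
(m-|\bs|)_+^2\le m^2-\bs^2+2mv+v^2,
\]
and $m^2-[\bs^2]^\eta\lesssim\rho\delta$ by \eqref{eq:sq}.
\end{proof}

To deduce Proposition \ref{prop:conc}, we resample a configuration in a periodic family of boxes. The result is typical inside the boxes. If it is atypical outside, it oscillates, and Gaussian domination makes this costly.

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Let $\mu_{\mathbb T}$ be the Ising measure on a large torus $\mathbb T$ whose side is a multiple of $10L$. Let $\nu$ be any measure on spins that is invariant under translations by $\xi\Z^d$. Denote its relative entropy with respect to $\mu_{\mathbb T}$ by $\mathfrak s|\mathbb T|$. Construct $\nu'$ from $\nu$ by resampling each box $\Lambda_{2L}(10Lz)$ from the Gibbs measure given its boundary spins. This operation preserves $\mu_{\mathbb T}$, so the relative entropy of $\nu'$ is at most $\mathfrak s|\mathbb T|$.

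Let $b(x)$ be the cell containing $x+3L\mathbf e_1$, and define $(P\sigma)_x=\bs_{Q(x)}-\bs_{b(x)}$. The Poincar\'e inequality gives $\|P\varphi\|_2\lesssim L\|\nabla\varphi\|_2$ for all $\varphi$. The matrix $P\mathsf GP^*$ thus has norm $\lesssim L^2$. Its trace is $\lesssim r^{2-d}|\mathbb T|$ if $\mathbb T$ is large. Linearising the square with a Gaussian vector and applying Gaussian domination, we obtain for $\theta=cL^{-2}$,
\[
\mu_{\mathbb T}\big[e^{\theta\|P\sigma\|_2^2}\big]\le\det\big(1-\tfrac{2\theta}\beta P\mathsf GP^*\big)^{-1/2}\le e^{C\theta\rho\delta|\mathbb T|}.
\]
By the entropy inequality, $|\mathbb T|^{-1}\nu'[\|P\sigma\|_2^2]\lesssim\rho\delta+L^2\mathfrak s$.

The points $x\in\bigcup_z\Lambda_{L/2}(10Lz)$ form a positive fraction of $\mathbb T$. For these points, Lemma \ref{lem:typ} controls $\bs_{Q(x)}$ under $\nu'$, while $b(x)$ has not been resampled. The triangle inequality and the invariance of $\nu$ give, for every cell $b$,
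\[
\nu[\psi_b^2]\lesssim\sqrt\rho+K^2\mathfrak s/\delta^2 .
\]
We have $\psi_b\le\rho^{1/4}+\rho^{-1/4}\psi_b^2$. Choosing $\rho$ small, we find $\lambda(\zeta)>0$ with $\nu[\psi_b]\le\zeta+\mathfrak s/(\lambda(\zeta)\delta^2)$.

Apply this to $\nu\propto\exp(\lambda g\sum_b\psi_b)\mu_{\mathbb T}$, where the sum is over all cells:
\[
\frac{\xi^d}{|\mathbb T|}\log\mu_{\mathbb T}\big[e^{\lambda g\sum_b\psi_b}\big]=\lambda g\,\nu[\psi_b]-\xi^d\mathfrak s\le\zeta\lambda g .
\]
The chessboard estimate \cite{FILS} now gives the proposition for $\mu_{\mathbb T}$. Since $\psi_b$ is even in $\sigma$, and $\mu_{\mathbb T}$ converges to the average of the plus and minus states \cite{Bod}, it also holds for $\mu$.
\end{proof}

\section{Proof of long-range order}\label{sec:order}

\subsection{Definition of the contours}

Let $\zeta\in(0,\frac14)$, let $K$ be a large even integer, and put $\ell=K\xi$. To each \emph{site} $i\in\Z^d$ we attach the block $B_i=\ell i+[0,\ell)^d$ and a label $\theta_i$. We set $\theta_i=\pm1$ if
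\[
K^{-d}\sum_{b\subset B_i}(1\mp\bs_b/m)_+\le\zeta,
\]
and $\theta_i=0$ if neither condition holds. Two sites are \emph{adjacent} if $|i-j|=1$, and connectivity of sets of sites refers to this relation. A site is \emph{correct} if $\theta$ is constant and non-zero on $\Lambda_1(i)$.

\begin{Lem}\label{lem:bad}
If $K$ is large in terms of $\zeta$, then for small $\delta$ and every finite $I\subset\Z^d$,
\[
\mu[\text{all sites of $I$ are incorrect}]\le\exp(-c\,\zeta^{1-1/d}K^{d-1}g|I|).
\]
\end{Lem}
\begin{proof}
Let $\zeta'=3^{-d-1}\zeta$, and consider the cube of $(3K)^d$ cells around an incorrect site. Suppose that the average of $\psi_b$ over this cube is below $\zeta'$. We have $(1\mp\bs_b/m)_+\le\psi_b+2\cdot\one_{\pm\bs_b<0}$, so each sign of $\bs_b$ occurs in a fraction at least $\zeta'$ of the cells. By the isoperimetric inequality in a cube, there are $\gtrsim k:=\zeta^{1-1/d}K^{d-1}$ disjoint pairs of neighbouring cells with opposite signs. Hence the cube satisfies one of the following:
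\begin{enumerate}
\item[(a)] the average of $\psi_b$ is at least $\zeta'$;
\item[(b)] at least $ck$ cells have $\psi_b\ge\frac12$;
\item[(c)] at least $ck$ disjoint pairs of neighbouring cells have $\bs_b-\bs_{b'}\ge m$.
\end{enumerate}
We can select $N\gtrsim|I|$ disjoint cubes of the same type. There are at most $C^{K^d|I|}$ choices for these cubes and for the cells in (b) or (c).

Fix such a choice. By Proposition \ref{prop:conc}, its probability is at most $\exp(-\frac12\zeta'\lambda(\zeta'/2)K^dgN)$ in case (a), and at most $\exp(-c\lambda(\frac14)kgN)$ in case (b). In case (c) with $p$ pairs, $\sum(\bs_b-\bs_{b'})=\varphi\cdot\sigma$, where $\varphi$ is the divergence of a flow of energy $\lesssim p\xi^{2-d}$. By \eqref{eq:GD}, the probability is at most $\exp(-cm^2\xi^{d-2}p)\le\exp(-ckgN)$. Since $g\to\infty$, a union bound concludes.
\end{proof}

A \emph{contour} of size $n$ is a pair $(\Gamma,\mathsf s)$ of the following kind. The set $\Gamma\subset\Lambda_n$ is a connected set of $n$ sites. The function $\mathsf s:\Z^d\to\{\pm1\}$ is constant on each component of $\Gamma^c$, and equals $1$ on $\Gamma$ and on the infinite component. There are at most $C^n$ contours of size $n$. We also view $\mathsf s$ as a function on the original lattice that is constant on blocks.

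Let $F$ be the event that at least $3^{-d}n$ sites $i$ with $\Lambda_1(i)\subset\Gamma$ are incorrect. Let $E=E(\Gamma,\mathsf s)$ be the event that $F$ occurs and that $\theta_i=\mathsf s_i$ for every $i\notin\Gamma$ adjacent to $\Gamma$.

\begin{Lem}\label{lem:top}
$\mu$-almost surely, if $\theta_0\ne1$ then $E(\Gamma,\mathsf s)$ occurs for some contour.
\end{Lem}
\begin{proof}
Let $Y$ be the set of sites within distance one of an incorrect site. By Lemma \ref{lem:bad} and Peierls' counting, all components of $Y$ are finite, and with probability greater than $\frac12$ the origin lies in an infinite cluster of correct sites. By FKG, $\mu[\theta_0=-1]\le\frac12$. By ergodicity, there is almost surely an infinite cluster $I$ of correct sites with label $1$.

We use the fact that if $V$ and $V^c$ are both connected, then so is the inner boundary of $V$ \cite{Tim}. If $\theta_0\ne1$, let $V$ be the component of $0$ in $I^c$. Its inner boundary is connected and consists of incorrect sites, so it lies in a component $\Gamma$ of $Y$. In particular $V$ is finite and $\Gamma\subset\Lambda_{|\Gamma|}$. The inner boundary of each component of $\Gamma^c$ is connected and correct. It therefore carries a single label, which defines $\mathsf s$. Since $I$ joins $\Gamma$ to infinity, this label is $1$ for the infinite component.
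\end{proof}

\subsection{The Peierls bound}

For a finitely supported field $f$, let $Z(f;E)=\mu[\one_Ee^{f\cdot\sigma}]$ and $Z(f)=\mu[e^{f\cdot\sigma}]$. Given a contour, put $X=\bigcup_{i\in\Gamma}B_i$ and $R=X\cup U(0,\ell)$.

\begin{Prop}\label{prop:Peierls}
One can fix $\zeta$ and $K$ so that the following holds for small $\delta$. For every contour of size $n$ and every finitely supported real field $f$ vanishing on $R$,
\[
Z(f;E)\le e^{-4gn}Z(\mathsf sf).
\]
\end{Prop}
\begin{proof}
Let $Z_R^\eta(\varphi;F)$ be the partition function of $R$ with boundary condition $\eta$ and field $\varphi$, restricted to the event $F$. Conditioning on the spins outside $R$ gives $Z(f;E)=\sum_\eta w_f(\eta)Z_R^\eta(0;E)$ for certain weights $w_f$. Flipping the finite components of $R^c$ on which $\mathsf s=-1$ shows that $w_f(\eta)=w_{\mathsf sf}(\mathsf s\eta)$. It is thus enough to prove that, for all $\eta$,
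\begin{equation}\label{eq:goal}
Z_R^\eta(0;E)\le e^{-4gn}Z_R^{\mathsf s\eta}(0).
\end{equation}

Let $\Theta=\zeta^{-1/(2d)}$ and $H=\Theta\delta^{3/2}/K$. Put $U'=U(0,\ell/2)$, $\varphi=H\one_{U'}$ and $P=Hm|U'|$. In the notation of Proposition \ref{prop:screen}, $\mathcal A\asymp K^{d-1}gn$ and $P\le Hm|R|\lesssim\Theta\mathcal A$. The set $U'$ is a union of cells, and $Hm\xi^d\asymp\Theta g/K$. For $K$ large, Proposition \ref{prop:conc} therefore gives
\begin{equation}\label{eq:lap}
\mu[e^{p\,\varphi\cdot\sigma}]\le e^{p(1+\zeta)P},\qquad\mu[e^{p\,\mathsf s\varphi\cdot\sigma}]\le e^{p(1+\zeta)P}\qquad\text{for }0\le p\le1/\zeta .
\end{equation}

\emph{Inserting the field.} On $E$, the definition of the labels gives $\mathsf s\varphi\cdot\sigma\ge P-\zeta Hm|R|$. Hence
\begin{equation}\label{eq:p1}
Z_R^\eta(0;E)\le e^{-P+C\zeta\Theta\mathcal A}Z_R^\eta(\mathsf s\varphi;F).
\end{equation}

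\emph{Forgetting the boundary condition.} Let $q(\eta)=Z_R^\eta(\mathsf s\varphi;F)/Z_R^{\mathsf s\eta}(\varphi)$. The event $F$ depends only on the spins of $X$. Fix these spins in the numerator, and multiply the spins of $U(0,\ell)$ by $\mathsf s$. The layer then has field $\varphi$, outer boundary condition $\mathsf s\eta$, and an inner boundary condition that does not depend on $\eta$. Here we use that all neighbours in $U(0,\ell)$ of a given vertex of $X$ have the same sign $\mathsf s$.

By Lemma \ref{lem:T}(i), the factor $Z_2(\mathsf s\eta)$ cancels in $q(\eta)$. So $\max q\le e^{2T(0,\ell)}\min q$, and $T(0,\ell)\le T(0,\ell/2)\lesssim\zeta\mathcal A$ by Proposition \ref{prop:screen}. Summing against $w_0(\eta)=w_0(\mathsf s\eta)$ and using \eqref{eq:lap} with $p=2$,
\[
\min q\le\frac{\mu[\one_Fe^{\mathsf s\varphi\cdot\sigma}]}{\mu[e^{\varphi\cdot\sigma}]}\le\frac{\mu[F]^{1/2}e^{(1+\zeta)P}}{e^P}.
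\]
We conclude that
\begin{equation}\label{eq:p2}
Z_R^\eta(\mathsf s\varphi;F)\le\mu[F]^{1/2}e^{C\zeta\Theta\mathcal A}Z_R^{\mathsf s\eta}(\varphi).
\end{equation}

\emph{Removing the field.} By Jensen's inequality, the ratio bound across $U(\ell/2,\ell)$, and \eqref{eq:lap},
\begin{equation}\label{eq:p3}
\frac{Z_R^{\mathsf s\eta}(\varphi)}{Z_R^{\mathsf s\eta}(0)}\le\big(\av{e^{\varphi\cdot\sigma/\zeta}}_{R,\beta}^{\mathsf s\eta}\big)^\zeta\le\big(e^{C\mathcal A}\mu[e^{\varphi\cdot\sigma/\zeta}]\big)^\zeta\le e^{P+C\zeta\Theta\mathcal A}.
\end{equation}

Multiply \eqref{eq:p1}--\eqref{eq:p3} and bound $\mu[F]$ by Lemma \ref{lem:bad}:
\[
\frac{Z_R^\eta(0;E)}{Z_R^{\mathsf s\eta}(0)}\le2^n\exp\Big(\big(C\zeta^{1-\frac1{2d}}-c\,\zeta^{1-\frac1d}\big)K^{d-1}gn\Big).
\]
The constants $c,C$ depend only on $d$. Taking $\zeta$ small and then $K$ large proves \eqref{eq:goal}.
\end{proof}

\subsection{Estimates on the random field}

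The parameters $\zeta$ and $K$ are now fixed. Assume that $\eps^2\le\kappa\delta$, with $\kappa=\kappa(d)$ small. In this subsection, $h$ is a finitely supported field of independent centred Gaussian variables with variances at most $\eps^2$. Let $\mu_h\propto e^{h\cdot\sigma}\mu$ and $m_x(h)=\mu_h[\sigma_x]$.

\begin{Lem}\label{lem:loc}
For every finite union of cells $A$ and every $\lambda\in[0,c\delta]$,
\[
\E\exp\Big(\lambda\sum_{x\in A}m_x(h)^2\Big)\le\exp(C\lambda\delta|A|).
\]
\end{Lem}
\begin{proof}
For a cell $b$, let $\tilde b$ be the concentric cube of side $3\xi$. For $x\in b$, set $m_x^0=\av{\sigma_x}_{\tilde b,\beta,h}$. Both $m_x^0$ and $m_x(h)$ lie between $\av{\sigma_x}^-_{\tilde b,\beta,h}$ and $\av{\sigma_x}^+_{\tilde b,\beta,h}$. By Proposition \ref{prop:DSS} and Lemma \ref{lem:arm}, $|m_x(h)-m_x^0|\lesssim\sqrt\delta$.

Let $Y_b=(\sum_{x\in b}(m_x^0)^2)^{1/2}$. The function $m^0_x$ is odd in $h$, and $0\le\partial m_x^0/\partial h_y\le\av{\sigma_x\sigma_y}_{\tilde b,\beta}$ by Proposition \ref{prop:DSS}. Lemma \ref{lem:free} and the Gaussian Poincar\'e inequality give $\E Y_b^2\lesssim\eps^2\xi^d$. The same lemma shows that $Y_b$ is $C\xi^2$-Lipschitz in $h$. Since $\lambda\eps^2\xi^4$ is small, Gaussian concentration gives
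\[
\E\, e^{2\cdot3^d\lambda Y_b^2}\le e^{C\lambda\eps^2(\xi^d+\xi^4)}\le e^{C\lambda\delta\xi^d}.
\]
The $Y_b$ split into $3^d$ families of independent variables, and H\"older's inequality concludes.
\end{proof}

\begin{Lem}\label{lem:off}
Let $R$ be associated with a contour of size $n$. Put $h^0=h\one_{R^c}$ and $v=\sum_{x\in R}\E h_x^2$. Then $\E[e^{v/2}Z(h^0)/Z(h)]\le e^{C\kappa gn}$.
\end{Lem}
\begin{proof}
Realise $h\one_R$ as the value at time $1$ of independent Brownian motions $(W_u)$ with the appropriate variances. Since $\sigma_x^2=1$, the process $e^{-uv/2}Z(h^0+W_u)/Z(h^0)$ is the stochastic exponential of $N_u=\int_0^u\sum_xm_x(h^0+W)\,\mathrm dW_x$. By the Cauchy--Schwarz inequality,
\[
\E\,e^{-N_1+[N]_1/2}\le\big(\E\,e^{-2N_1-2[N]_1}\big)^{1/2}\big(\E\,e^{3[N]_1}\big)^{1/2}.
\]
The first factor equals $1$. We have $[N]_1\le\eps^2\int_0^1\sum_{x\in R}m_x(h^0+W_u)^2\,\mathrm du$. By Jensen's inequality and Lemma \ref{lem:loc}, the second factor is at most $e^{C\eps^2\delta|R|}\le e^{C\kappa gn}$.
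\end{proof}

The next lemma follows \cite{DZ}, with the coarse-graining of \cite{Cha,FFS}.

\begin{Lem}\label{lem:flip}
With probability tending to $1$ as $\delta\to0$, uniformly in the support of $h$, every contour satisfies $Z(\mathsf sh)\le e^{gn}Z(h)$.
\end{Lem}
\begin{proof}
For a finite set of sites $A$, let $h^A$ be $h$ with its sign reversed on the blocks of $A$, and let $X_A=\log Z(h^A)$. The increment $X_A-X_{A'}$ is an odd function of the field on the blocks of $A\triangle A'$. Condition on the remaining field, and apply Pisier's inequality $\E e^{\Phi-\E\Phi}\le\E e^{\pi^2|\nabla\Phi|^2/8}$ for functions of a standard Gaussian vector \cite{Pis}. With the Cauchy--Schwarz inequality and Lemma \ref{lem:loc}, we get
\begin{equation}\label{eq:incr}
\E\,e^{\lambda(X_A-X_{A'})}\le e^{C\kappa\lambda^2g|A\triangle A'|}\qquad\text{for }0\le\lambda\le1 .
\end{equation}

Let $A=\{\mathsf s=-1\}$ for a contour of size $n$. Every nearest-neighbour edge leaving $A$ has an endpoint in $\Gamma$, so there are at most $2dn$ such edges. Let $A_k$ be the union of the dyadic cubes of side $2^k$ that have at least half of their sites in $A$. Thus $A_0=A$. By the isoperimetric inequality in cubes, $|A_k\triangle A_{k+1}|\lesssim2^kn$.

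The set $A_k$ is determined by the pairs of dyadic cubes that share a face and have exactly one member in $A_k$. Each such pair contains $\gtrsim2^{k(d-1)}$ edges leaving $A$. Hence it meets $\Gamma$, and there are $\lesssim n2^{-k(d-1)}$ pairs. In particular, $A_k$ is empty unless $2^{k(d-1)}\lesssim n$.

For such $k$, the set $\Gamma$ meets $\lesssim n4^{-k}$ dyadic cubes of side $4^k$. They form a connected family, which can be chosen in at most $(Cn)^de^{Cn4^{-k}}$ ways. Given this family, the pairs can be chosen in at most $\exp(C(k+1)n2^{-k(d-1)})$ ways. Since $n4^{-k}\gtrsim\sqrt n$, there are at most $e^{Cn4^{-k}}$ possibilities for $(A_k,A_{k+1})$.

Apply \eqref{eq:incr} with $\lambda=2^{-5k/4}$. If $\kappa$ is small,
\[
\mathbb P\big[X_{A_k}-X_{A_{k+1}}>\tfrac1{10}2^{-k/4}gn\big]\le\exp\big(-\tfrac1{20}2^{-3k/2}gn\big).
\]
The sum of these bounds over $n$, $k$ and $(A_k,A_{k+1})$ tends to $0$ as $g\to\infty$. If none of these events occurs, summing over $k$ gives $X_A-X_\emptyset\le gn$.
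\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

The upper bound follows from Proposition \ref{prop:DSS} and the symmetry of $h$. For the lower bound, restrict $h$ to $\Lambda_N$. For a contour of size $n$, write
\[
\mu_h[E]=\frac{e^{-v/2}Z(h;E)}{Z(h^0;E)}\cdot\frac{Z(h^0;E)}{Z(\mathsf sh^0)}\cdot\frac{e^{v/2}Z(\mathsf sh^0)}{Z(\mathsf sh)}\cdot\frac{Z(\mathsf sh)}{Z(h)} .
\]
The first factor has mean $1$. The second is at most $e^{-4gn}$ by Proposition \ref{prop:Peierls}. Since $\mathsf sh$ has the law of $h$, the third has mean at most $e^{gn/2}$ by Lemma \ref{lem:off}, provided that $\kappa$ is small.

By Markov's inequality, a union bound and Lemma \ref{lem:flip}, with probability $1-o(1)$ as $\delta\to0$ the first, third and fourth factors are at most $e^{gn}$ for all contours. On this event, Lemma \ref{lem:top} gives $\mu_h[\theta_0\ne1]\le\sum_nC^ne^{-gn}$. Hence $\E\mu_h[\theta_0=1]\ge0.9$ for small $\delta$, uniformly in $N$.

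The restriction of $\mu_h$ to $\Lambda_N$ is dominated by $\av\cdot^+_{\Lambda_N,\beta,h}$, and the event $\{\theta_0=1\}$ is increasing. Letting $N\to\infty$, this event has averaged probability at least $0.9$ under $\av\cdot^+_{\beta,h}$. By symmetry, so does $\{\theta_0=-1\}$ under $\av\cdot^-_{\beta,h}$. On $\{\theta_0=\pm1\}$ we have $\pm\bs_{B_0}\ge(1-\zeta)m$. A monotone coupling of the two states gives
\[
2m^*(\beta,\eps)=\E\big[\av{\bs_{B_0}}^+_{\beta,h}-\av{\bs_{B_0}}^-_{\beta,h}\big]\ge0.8\cdot2(1-\zeta)m\ge m .
\]
This proves the theorem with $C=1/\kappa$.\qed

\section{Proof of the lower bound on $\beta_c(\eps)$}\label{sec:decay}

In this section, $d\ge3$, $\beta\in[\beta_c/2,2\beta_c]$ and $\eps\in(0,1]$.

\subsection{A strict Ding--Song--Sun inequality}

For $v\in\Z^d$, let $S(v)$ be the set of vertices outside $\Lambda_3(v)$ with a neighbour in $\Lambda_3(v)$, and put $N(v)=\Lambda_3(v)\cup S(v)$.

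A \emph{state} is a triple $(V,f,k)$, where $V\subset\Z^d$ is finite, $f\in\mathbb R^V$, and each $k_x/\beta$ is an integer between $0$ and the number of neighbours of $x$ outside $V$. Given a target $o\in V$, a set $\mathcal G$ is \emph{admissible} if the sets $N(v)$, $v\in\mathcal G$, are disjoint subsets of $V$, and if $|f_v|\ge\eps$ and $o\notin\Lambda_3(v)$ for every $v\in\mathcal G$. Let $J^{\mathcal G}$ equal $\beta-c_*\eps^2$ on the edges incident to $\mathcal G$, and $\beta$ elsewhere. Define
\[
I:=\tfrac12\big(\av{\sigma_o}_{V,\beta,f+k}-\av{\sigma_o}_{V,\beta,f-k}\big),\qquad\Phi^{\mathcal G}:=\av{\sigma_o}_{V,J^{\mathcal G},k}.
\]

\begin{Prop}\label{prop:strict}
If $c_*=c_*(d)>0$ is small enough, then $I\le\Phi^{\mathcal G}$ for every state, target and admissible set.
\end{Prop}
\begin{proof}
We use lexicographic induction on $(|\mathcal G|,|V|,|\{k>0\}|)$. If $k=0$, both sides vanish. Otherwise, pick $u$ with $k_u>0$. It has a neighbour outside $V$, so it lies in no $\Lambda_3(v)$ with $v\in\mathcal G$.

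\emph{Step 1: the decomposition at $u$.} Let $p$ be the probability of $\sigma_u=1$ in the field $f+k$, and $q$ the probability of $\sigma_u=-1$ in the field $f-k$. By FKG, $p+q\ge1$. Let $\alpha\in(0,p\wedge q)$ solve
\[
(1-\alpha/p)(1-\alpha/q)=e^{-4k_u}.
\]
Write the first measure as $\alpha$ times its conditioning on $\sigma_u=1$, plus $1-\alpha$ times a remainder. Do the same for the second measure with $\sigma_u=-1$. The remainders are Ising measures in which only the field at $u$ has changed. By the choice of $\alpha$, this field is the same in both. Hence
\[
I=\alpha I_1+(1-\alpha)I_0 .
\]
Here $I_1$ refers to the state in which $u$ is \emph{removed} and $k$ is increased by $\beta$ at its neighbours (with $I_1=1$ if $u=o$). The term $I_0$ refers to a state with $k_u=0$ and a new value of $f_u$.

In the same way, $\Phi=\Phi^{\mathcal G}$ satisfies $\Phi=\alpha^*\Phi_1+(1-\alpha^*)\Phi_0$. Here $\alpha^*=(1-e^{-2k_u})p^*$, and $p^*$ is the probability of $\sigma_u=1$ under $\av\cdot_{V,J^{\mathcal G},k}$. Therefore
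\begin{equation}\label{eq:rec}
\Phi-I=(\alpha^*-\alpha)(\Phi_1-\Phi_0)+\alpha(\Phi_1-I_1)+(1-\alpha)(\Phi_0-I_0).
\end{equation}

We claim that $(p+q)/2\le p^*$. Set $k_u$ to $0$, and let $\tanh x$, $\tanh y$ and $\tanh z$ be the resulting means of $\sigma_u$ in the three measures. The induction hypothesis, with target $u$ and with $f_u$ shifted by $-(x+y)/2$, gives $(x-y)/2\le z$. So
\[
p+q-1=\tfrac12\big(\tanh(x+k_u)-\tanh(y-k_u)\big)\le\tanh\big(\tfrac{x-y}2+k_u\big)\le2p^*-1 .
\]
By the arithmetic-geometric mean inequality, $\alpha\le(1-e^{-2k_u})\frac{2pq}{p+q}$. Moreover, $\frac{2pq}{p+q}\le\frac{p+q}2-\frac{(p-q)^2}4$ and $\alpha\ge(1-e^{-2k_u})(p\wedge q)$. As $k_u\ge\beta$, we obtain
\begin{equation}\label{eq:gain}
\alpha^*-\alpha\gtrsim(p-q)^2,\qquad\text{and}\qquad\alpha\gtrsim1\ \text{ if }|p-q|\le\tfrac12 .
\end{equation}

We have $\Phi_1\ge\Phi_0$ by FKG, and $\Phi_0\ge I_0$ by induction. It remains to show that $\Phi_1\ge I_1$. This is trivial if $u=o$, and it follows by induction if $u$ lies in no $S(v)$ with $v\in\mathcal G$. We may thus assume that $u\ne o$ and $u\in S(v)$.

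\emph{Step 2: reduction to a local gain.} We work from now on in the state with $u$ removed, and put $\mathcal G'=\mathcal G\setminus\{v\}$. By the Markov property, the conditional mean of $\sigma_o$ under $\av\cdot_{J^{\mathcal G'},k}$ given the spins of $N(v)\setminus\{u\}$ is an increasing function of the spins of $S(v)\setminus\{u\}$. This function is the same for $J^{\mathcal G}$. Let $\Omega$ be the difference between its maximum and its minimum. The measures with couplings $J^{\mathcal G}$ and $J^{\mathcal G'}$ are within total variation distance $Cc_*\eps^2$, so $\Phi_1^{\mathcal G'}-\Phi_1^{\mathcal G}\le Cc_*\eps^2\Omega$. It therefore suffices to prove
\begin{equation}\label{eq:local}
\Phi_1^{\mathcal G'}-I_1\gtrsim\eps^2\Omega,
\end{equation}
with a constant independent of $c_*$. By induction, the proposition holds for $\mathcal G'$ in every state where it is admissible.

\emph{Step 3: two sequences of vertices.} By symmetry, take $v=0$ and $u=(4,u_2,\dots,u_d)$ with all $u_j\ge0$. Let $\pi$ be the path that starts at $u$, steps to $(3,u_2,\dots,u_d)$, follows a shortest path to $(3,1,\dots,1)$, and ends at $(2,1,\dots,1)$. Put $W=N(0)\setminus(\pi\cup\Lambda_1)$. We claim that $W$ is connected in the nearest-neighbour sense, and that each vertex of $(\pi\cup\Lambda_1)\setminus\{u,0\}$ has a neighbour in $W$.

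Indeed, through each $x\in\Lambda_3\setminus\Lambda_1$ pass at least two coordinate lines that avoid $\Lambda_1$. Each of them meets $\pi$ in an interval, because $\pi$ is monotone in every coordinate. So one of the corresponding rays from $x$ reaches $S(0)$ without meeting $\pi\setminus\{x\}$. Each face of $S(0)$ stays connected when $u$ is deleted. Two non-opposite faces are linked through a vertex of $\Lambda_3$ with a negative coordinate, which is not on $\pi$. Finally, $\pi\cap\Lambda_2=\{(2,1,\dots,1)\}$, so every vertex of $\Lambda_1\setminus\{0\}$ has a neighbour in $W$.

The first sequence lists $\pi\setminus\{u\}$ in order, and then $\Lambda_1\setminus\{0\}$, in such a way that each new vertex neighbours an earlier one. The second sequence is the same, except that $0$ is inserted just after the first of its neighbours. Remove the vertices of either sequence one at a time. Each vertex $u'$ has $k_{u'}\ge\beta$ when its turn comes, so \eqref{eq:rec} and \eqref{eq:gain} apply to it with $\mathcal G'$. Furthermore, at each of these steps,
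\begin{equation}\label{eq:piv}
\Phi_1-\Phi_0\gtrsim\Omega .
\end{equation}
To prove this, note that $\Phi_1-\Phi_0$ is at least a constant times the difference between the means of $\sigma_o$ given $\sigma_{u'}=1$ and given $\sigma_{u'}=-1$. The vertex $u'$ is joined to $W$ by a remaining path of length at most two. Couple the two conditioned measures monotonically, revealing first this path and $W$ in a connected order. At a vertex next to a disagreement, the two effective fields are bounded and differ by at least $2\beta$. So with probability $\gtrsim1$ the configurations disagree on all of $W\supset S(0)\setminus\{u\}$, which gives \eqref{eq:piv}.

\emph{Step 4: detecting the field.} For a set $A$, let $\Psi(A)$ be the probability that $\sigma\equiv1$ on $A$ in the field $f+k$, divided by the probability that $\sigma\equiv-1$ on $A$ in the field $f-k$. The two sequences exhaust sets $A$ and $A\cup\{0\}$. Along each of them, $\Psi$ is the product of the successive ratios $p/q$. Since $A$ contains all neighbours of $0$,
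\[
\Big|\log\frac{\Psi(A\cup\{0\})}{\Psi(A)}\Big|=\Big|\log\frac{1+e^{-4d\beta+2f_0}}{1+e^{-4d\beta-2f_0}}\Big|\gtrsim\eps .
\]
The sequences have bounded length, and $p+q\ge1$. Hence one of them has a step with $|p-q|\ge c_1\eps$, for some $c_1=c_1(d)\le\frac12$. Iterate \eqref{eq:rec} along that sequence up to the first such step. All terms are non-negative, and $\alpha\gtrsim1$ at the earlier steps. At the last step, the first term of \eqref{eq:rec} is $\gtrsim\eps^2\Omega$ by \eqref{eq:gain} and \eqref{eq:piv}. This proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

Let $\mathcal G(h)$ be the set of $v\in\Lambda_{n-4}\setminus\Lambda_3$ such that $|h_v|\ge\eps$, and $|h_x|<\eps$ for all $x\in\Lambda_8(v)\setminus\{v\}$. This set is admissible for $V=\Lambda_n$, $f=h$ and $o=0$, with $k$ the plus boundary field. By Proposition \ref{prop:strict} and the symmetry of $h$,
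\[
\E\av{\sigma_0}^+_{\Lambda_n,\beta,h}\le\E\av{\sigma_0}^+_{\Lambda_n,J^{\mathcal G(h)}}.
\]
Given $h$, let $\omega$ be a wired FK--Ising configuration with couplings $J^{\mathcal G(h)}$. The right-hand side is the probability that $0$ is connected to the boundary in $\omega$.

Let $e$ be an edge with an endpoint $v\in\Lambda_{n-4}\setminus\Lambda_3$. The probability that $v\in\mathcal G(h)$ is a positive constant depending only on $d$. Changing $h$ on $\Lambda_8(v)$ alters a bounded number of couplings, and so changes the likelihood of any $\omega$ by a bounded factor. Hence $v\in\mathcal G(h)$ has conditional probability $\gtrsim1$ given $\omega$ off $e$.

Given $h$ and $\omega$ off $e$, the edge $e$ is open with probability $1-e^{-2J_e}$ or $\tanh J_e$, according to whether its endpoints are connected. After averaging over $h$, this is at most the same expression with $J_e=\beta-c\eps^2$. By Holley's criterion \cite[Theorem 4.8]{GHM}, the law of $\omega$ is dominated by the wired FK--Ising measure with couplings $\beta-c\eps^2$ on all such edges and $\beta$ on the others. Lowering the boundedly many couplings inside $\Lambda_3$ as well changes probabilities by a bounded factor. Wiring everything outside $\Lambda_{n-4}$ completes the proof.\qed

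\end{document}
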